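# A Short Proof that DQRAT with Pure Paths Is P-Equivalent to Independent Extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chew and Peitl proved that the DQBF proof system DQRAT, equipped with their pure universal dependency scheme $\mathcal D^{\forall\mathrm{pure}}$, is p-equivalent to Independent Extended QU-Resolution. We give a short, self-contained proof. The scheme is simulated by one explicit substitution, in which every variable is replaced by a function of at most three arguments, and unit propagation verifies the substituted clauses. The same argument shows that the scheme is sound. Separately, we show that the equivalence already holds for DQRAT without the new scheme, which Chew and Peitl left open.

**Keywords:** DQBF, Proof Systems, Dependency Schemes, Independent Extension, Skolem functions

## 1 Introduction

A dependency scheme claims that some Skolem functions can do without one of their arguments. To simulate the scheme with extension variables, one has to write down the new functions and prove that they satisfy the matrix. Our main observation is that for pure paths these functions have a closed form, and that checking them takes only unit propagation.

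### 1.1 Background

Independent Extended QU-Resolution (IndExtQURes) [6] is a small calculus that p-simulates most known proof systems for quantified and dependency quantified Boolean formulas (QBF and DQBF). Blinkhorn's DQRAT [4] has more involved rules, but is closer to the formats that proof checkers use. Chew and Peitl connected the two by strengthening the dependency scheme of DQRAT from $\mathcal D^{\mathrm{rrs}}$ to $\mathcal D^{\forall\mathrm{pure}}$.

**Theorem 1** (Chew and Peitl [7]). *DQRAT+$\mathcal D^{\forall\mathrm{pure}}$ and IndExtQURes are p-equivalent.*

The difficult direction is the simulation by IndExtQURes. The proof in [7] sorts variables into four cases according to which of their literals are reachable. One case needs an auxiliary rule, local pure literal reduction, whose simulation requires a second reachability analysis and a second substitution. That proof also uses the equivalence of IndExtQURes with a Frege system, and it imports the simulation of the other DQRAT rules from [6]. Soundness of the scheme is proved separately, by an induction that repairs a model one value at a time.

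Here a single substitution, verified in one paragraph (Lemma 6), replaces the four cases, the auxiliary rule and the soundness induction. We need no Frege reasoning, and we treat the other DQRAT rules directly. No result of [6] or [7] is assumed. Section 6, which is not needed for Theorem 1, shows that DQRAT itself p-simulates IndExtQURes.

### 1.2 Related Work

The scheme $\mathcal D^{\mathrm{rrs}}$ is due to Slivovsky and Szeider [10]. The idea behind our substitution is to keep a literal if it is reachable, and otherwise to copy the value it takes when the universal variable is flipped. This is the path reformation that Beyersdorff and Blinkhorn used for the soundness of $\mathcal D^{\mathrm{rrs}}$ [2, 3], where it is applied to the two halves of a model in turn. Our contribution is to express both passes, for pure paths, as one formula that unit propagation can check.

Conditional copies of variables, and replacing a variable by a disjunction or conjunction of its copies, come from [6, 7]. The substitutions for the RAT rules are the usual ones, which go back to Heule, Seidl and Biere [8] and underlie the simulations in [5, 6]. For the easy direction of Theorem 1 we keep the argument of [7]. The first three steps of Lemma 12 follow the known simulations of universal expansion in RAT systems [4, 8, 9].

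## 2 Preliminaries

### 2.1 Propositional Logic

Clauses are sets of literals, and $\neg C$ is the set of unit clauses negating $C$. We write $F\vdash_1\bot$ if unit propagation on $F$ reaches a conflict. A clause $C$ is *RUP* for $F$ if $F\wedge\neg C\vdash_1\bot$.

As in [7], matrices contain no tautological clauses. (Otherwise the rule DQRAT$_\forall$ below could turn $u\vee\bar u$ into $\bar u$.) We discard tautologies wherever they arise. They never take part in unit propagation, and reducing one yields another.

We use the textbook fact that resolution is implicationally complete: if $F$ implies a non-tautological clause $C$, then resolution derives a subclause of $C$ from $F$.

### 2.2 Dependency Quantified Boolean Formulas

A DQBF $\Pi\phi$ consists of a CNF $\phi$ and a prefix $\Pi$. The prefix declares each variable universal or existential, and gives each existential $x$ a set $D_x$ of universal variables. The DQBF is true if it has a *model*, that is, Skolem functions $f_x\colon\{0,1\}^{D_x}\to\{0,1\}$ that satisfy $\phi$ under every universal assignment.

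For universal $u$ put $D_u=\{u\}$, and let $S_u$ be the set of existential $x$ with $u\in D_x$. A literal has the dependency set of its variable. For a clause or conjunction $C$, the set $D_C$ is the union of the dependency sets of its literals. An *$S$-literal* is a literal whose variable is in $S$.

#### 2.2.1 Outer Variables

A variable $y$ is *outer* to an existential $x$ if $D_y\subseteq D_x$. It is outer to a universal $u$ if $y=u$, or if $D_y\subseteq D_x\setminus\{u\}$ for all $x\in S_u$. Given a pivot literal $l$ and a clause $E\ni\bar l$, let $O(E)$ consist of the literals of $E\setminus\{\bar l\}$ whose variables are outer to $\operatorname{var}(l)$.

#### 2.2.2 Dependency Schemes

For a universal variable $u$ and $w\in\{u,\bar u\}$, let $L_w$ be the least set of $S_u$-literals such that:

- $L_w$ contains the $S_u$-literals of every clause containing $w$;
- if $k\in E\in\phi$, $\bar k\in L_w$ and $\bar w\notin E$, then $L_w$ contains the $S_u$-literals of $E\setminus\{k\}$.

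Then $(u,x)\in\mathcal D^{\forall\mathrm{pure}}(\Pi\phi)$ if and only if some literal $l$ of $x$ has $l\in L_u$ and $\bar l\in L_{\bar u}$. Omitting the condition $\bar w\notin E$ defines $\mathcal D^{\mathrm{rrs}}$, so $\mathcal D^{\forall\mathrm{pure}}\subseteq\mathcal D^{\mathrm{rrs}}$.

#### 2.2.3 DQBF Proof Systems

**IndExtQURes** derives clauses from those of $\phi$. It may add fresh variables to the prefix, and it has the following rules.

- **Res.** Resolve two clauses on an existential or universal pivot.
- **Red.** From $C\vee w$ derive $C$, if $w$ is universal and $\operatorname{var}(w)\notin D_C$.
- **IndExt.** For literals $y_1,y_2$ and a conjunction $\alpha$ of universal literals, introduce a fresh existential $v$ with $D_v=(D_{y_1}\cup D_{y_2})\setminus D_\alpha$, together with the clauses
$$(\bar\alpha\vee v\vee y_1),\qquad(\bar\alpha\vee v\vee y_2),\qquad(\bar\alpha\vee\bar v\vee\bar y_1\vee\bar y_2).$$

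The lines of **DQRAT+$\mathcal D^{\forall\mathrm{pure}}$** are DQBFs. Each follows from its predecessor by one of the following rules, where $l\notin C$.

- **ATA.** Add a clause that is RUP for the matrix.
- **Del.** Delete a clause.
- **UR.** Replace $C\vee l$ by $C$, if $l$ is universal and $\operatorname{var}(l)\notin D_C$.
- **BPM.** Add fresh variables to the prefix.
- **DQRAT$_\exists$.** Pass from $\phi$ to $\phi\wedge(C\vee l)$, if $l$ is existential and $\phi\wedge\neg C\wedge\bar l\wedge\neg O(E)\vdash_1\bot$ for all $E\in\phi$ containing $\bar l$.
- **DQRAT$_\forall$.** Pass from $\phi\wedge(C\vee l)$ to $\phi\wedge C$, if $l$ is universal and $\phi\wedge\neg C\wedge l\wedge\neg O(E)\vdash_1\bot$ for all $E\in\phi$ containing $\bar l$.
- **$\mathcal D^{\forall\mathrm{pure}}$.** Change the dependency sets in any way that keeps $u\in D_x$ for all $(u,x)\in\mathcal D^{\forall\mathrm{pure}}(\Pi\phi)$.

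**DQRAT** has $\mathcal D^{\mathrm{rrs}}$ in the last rule instead. In all three systems a refutation ends with the empty clause. One system *p-simulates* another if refutations in the second can be translated in polynomial time into refutations of the same formula in the first. They are *p-equivalent* if each p-simulates the other.

## 3 Derived Rules of IndExtQURes

We allow weakening in IndExtQURes. It can be removed afterwards by omitting the added literals and skipping every step whose pivot or reduced literal has disappeared, since the side condition of Red passes to subclauses.

A derivation *contains* $\Pi\phi$ if it has the variables of $\Pi$ and has derived all clauses of $\phi$, up to an injective renaming that preserves quantifiers and dependency sets. We identify variables with their renamed copies.

**Lemma 2.** *The following operations take time polynomial in the size of the clauses and prefix involved.*

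- **(RUP)** *Derive a clause that is RUP for a set of derived clauses.*
- **(Def)** *Let $G$ be a Boolean function of at most three literals, and let $\Delta$ be a set of universal variables that includes their dependency sets. Introduce an existential $v$ with $D_v=\Delta$, and derive all clauses on these variables that follow from $v\leftrightarrow G$. We may also take $G=k_1\vee\dots\vee k_m$ for any $m\ge0$, and derive $\bar v\vee G$ and all $v\vee\bar k_j$.*
- **(Exp)** *Suppose the derivation contains $\Pi\phi$ and $u$ is universal. For each $x\in S_u$ introduce $x^0,x^1$ with dependency set $D_x\setminus\{u\}$. For each $C\in\phi$, derive $C^0$ if $\bar u\notin C$, and $C^1$ if $u\notin C$. Here $C^i$ is $C$ with any literal of $u$ deleted and each $S_u$-literal $l$ replaced by $l^i$.*

*Proof.* (RUP) Resolve the falsified clause with the reasons of the propagated literals, in reverse order, and then weaken. This is standard [1].

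(Def) Add an existential $z$ with $D_z=\Delta$. With empty $\alpha$, IndExt defines a NAND gate, so we can build a constant-size circuit for $G\wedge(z\vee\bar z)$. Its output $v$ has dependency set $\Delta$. The required clauses follow from the gate clauses, so they have resolution derivations of constant length. For a long disjunction, chain binary ones starting from the constant $0$, and apply (RUP).

(Exp) IndExt with $\alpha=\bar u$ and $y_1=y_2=\bar x$ gives the clauses of $\bar u\to(x^0\leftrightarrow x)$. Hence $C^0\vee u$ is RUP. Since $u\notin D_{C^0}$, Red gives $C^0$. The case of $C^1$ is symmetric. ∎

Whenever we introduce a replacement $x'$ for a variable $x$, we write $l'$ and $C'$ for a literal and a clause after the replacement.

## 4 The Dependency Scheme as a Substitution

Fix a DQBF $\Pi\phi$ and a universal variable $u$, and put $S=S_u$. Think of $x^0$ and $x^1$ as the values of $x$ at $u=0$ and at $u=1$. Where they agree we keep their common value, so all we need is a way to break ties.

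### 4.1 Definition of the Substitution

Put
$$P_0=L_u,\qquad P_1=\{\,l\in L_u:\bar l\notin L_{\bar u}\,\}.$$

**Definition 3.** For $x\in S$, define $x'$ as the following function of $u,x^0,x^1$. If $x^0=x^1$, then $x'$ has this value. Otherwise let $l$ be the literal of $x$ with $l^0$ true and $l^1$ false. When $u=i$, make $l'$ true if and only if $l\in P_i$.

If $(u,x)\notin\mathcal D^{\forall\mathrm{pure}}$, then $P_0$ and $P_1$ contain the same literals of $x$. In that case **$x'$ is a function of $x^0$ and $x^1$ alone**.

For every $S$-literal $l$, Definition 3 gives three implications when $u=i$:

$$\text{(a)}\ \ l^0\wedge l^1\to l',\qquad\quad \text{(b)}\ \ l^0\to l'\ \text{ if } l\in P_i,\qquad\quad \text{(c)}\ \ l^1\to l'\ \text{ if }\bar l\notin P_i .$$

**Example 4.** Take
$$\forall u\,\exists x(u)\,\exists y(u)\,\exists z(u)\ \ (u\vee x)\wedge(\bar x\vee y)\wedge(\bar u\vee z)\wedge(u\vee\bar x\vee\bar z).$$
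Here $L_{\bar u}=\{z\}$, $P_0=\{x,\bar x,y,\bar z\}$ and $P_1=\{x,\bar x,y\}$. Thus $x'=x^0$ and $y'=y^0\vee y^1$. Only $z'$ uses $u$: it is $z^0\wedge z^1$ when $u=0$, and $z^1$ when $u=1$.

Call a clause of $\phi$ *neutral* if it contains neither $u$ nor $\bar u$.

**Lemma 5.** *Let $k\ne l$ be $S$-literals of a neutral clause, and let $i\in\{0,1\}$. If $\bar k\in P_i$, then $l\in P_i$.*

*Proof.* In both cases $\bar k\in L_u$, so $l\in L_u$. For $i=1$ we also need $\bar l\notin L_{\bar u}$. If $\bar l\in L_{\bar u}$, the same clause gives $k\in L_{\bar u}$, contrary to $\bar k\in P_1$. ∎

### 4.2 Simulation and Soundness

**Lemma 6.** *If an IndExtQURes derivation contains $\Pi\phi$, and $\Omega\phi$ follows by the $\mathcal D^{\forall\mathrm{pure}}$ rule, then the derivation can be extended in polynomial time to contain $\Omega\phi$.*

*Proof.* Fix $u$, apply (Exp), and introduce the variables $x'$ of Definition 3 by (Def). Give $x'$ the dependency set $D_x\setminus\{u\}$ if $(u,x)\notin\mathcal D^{\forall\mathrm{pure}}$, and $D_x$ otherwise. Let $C\in\phi$. We claim that assuming $\neg C'$ and $u=i$ yields a conflict by unit propagation, for each $i$ consistent with $\neg C'$. The literals of $C$ that are not $S$-literals are false by assumption, so we follow only the $S$-literals.

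- If $u\in C$, then $i=0$ and each $l\in C$ lies in $P_0$. So (b) falsifies $C^0$.
- If $\bar u\in C$, then $i=1$ and each $l\in C$ lies in $L_{\bar u}$, whence $\bar l\notin P_1$. So (c) falsifies $C^1$.
- If $C$ is neutral, we falsify $l^0$ for each $l\in C$, and with it $C^0$. If $l\in P_i$, use (b). If $l\notin P_i$, Lemma 5 gives $\bar k\notin P_i$ for every other $k\in C$. Then (c) falsifies all these $k^1$, the clause $C^1$ propagates $l^1$, and (a) falsifies $l^0$.

In the first two cases (RUP) gives $C'$. In the third it gives $C'\vee u$ and $C'\vee\bar u$, which resolve to $C'$.

We have now removed all spurious dependencies on $u$. Up to renaming, this changes neither the matrix nor $S_v$ for $v\ne u$, so we can treat the universal variables one after another. Finally, wherever $\Omega$ prescribes a larger dependency set, define $x':=x$ with that set and transfer the clauses by (RUP). ∎

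**Corollary 7.** *The $\mathcal D^{\forall\mathrm{pure}}$ rule preserves truth.*

*Proof.* Given a model, read $x^i$ as $f_x$ with $u$ fixed to $i$. The clauses produced by (Exp) then hold under every universal assignment. By the claim in the last proof, the functions $x'$ satisfy $\phi$. Repeat for each $u$. ∎

## 5 P-Equivalence with IndExtQURes

We start with the easy direction, using a standard way to add definitions.

**Observation 8.** *Let $x$ be an existential variable absent from the matrix, and let $F$ be a set of clauses each containing $x$ or $\bar x$. Suppose every clause of $F$ with $x$ clashes with every clause of $F$ with $\bar x$ on some other variable outer to $x$. Then DQRAT$_\exists$ can add $F$.*

*Proof.* Add the clauses with $x$ first; their side condition is vacuous. For the others, the clash puts a complementary pair into $\neg C\wedge\neg O(E)$. ∎

**Theorem 9.** *DQRAT+$\mathcal D^{\forall\mathrm{pure}}$ p-simulates IndExtQURes.*

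*Proof* (following [7]). We keep all clauses derived so far in the matrix. New variables are added by BPM and resolvents by ATA. For Red we apply UR and restore the premise by ATA.

For IndExt, add $v$ with dependency set $D_{y_1}\cup D_{y_2}$, and add its clauses by Observation 8. Let $w$ be a literal of $\alpha$. Every clause mentioning $v$ contains $\bar w$, so $L_w$ contains neither $v$ nor $\bar v$. Hence $(\operatorname{var}(w),v)\notin\mathcal D^{\forall\mathrm{pure}}$, and we may remove all of $D_\alpha$ from $D_v$. ∎

For the converse, the two RAT rules remain to be simulated.

**Lemma 10.** *If an IndExtQURes derivation contains a line, and the next line follows by DQRAT$_\exists$ or DQRAT$_\forall$, then the derivation can be extended in polynomial time to contain the next line.*

*Proof.* Let $K$ be $C\vee l$ in the existential case and $C\vee\bar l$ in the universal case. The side condition says that $\phi\wedge\neg K\wedge\neg O(E)\vdash_1\bot$ for every $E\in\phi$ containing $\bar l$. For these $E$, define
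$$o_E:=\bigvee O(E),\qquad b:=\bigvee_E\bar o_E,$$
taking as dependency set the union of those of the arguments. Each $o_E\vee K$ is RUP by the side condition. After deriving these clauses, (RUP) gives
$$\text{(1)}\ \ b\vee O(E)\ \text{ for each } E,\qquad\qquad\text{(2)}\ \ \bar b\vee K .$$

*Existential case.* The variables of $O(E)$ are outer to $\operatorname{var}(l)$, so $D_b\subseteq D_l$. Define $l':=l\vee\bar b$ with dependency set $D_l$. Clauses that do not mention $\operatorname{var}(l)$ are unchanged, and the others are RUP:

- If $l\in E\in\phi$, then $\neg E'$ propagates $\bar l$ and falsifies $E$.
- If $\bar l\in E\in\phi$, then $\neg E'$ propagates $b$ by (1) and $\bar l$ by $E$. This contradicts $l'$.
- For the new clause, $\neg(C\vee l')$ propagates $\bar l$ and $b$, and falsifies (2).

*Universal case.* By symmetry let $l=u$ be positive. By the definition of outer variables, no $O(E)$ contains an $S_u$-literal, and $D_b\subseteq D_x$ for all $x\in S_u$. Apply (Exp) to $\phi\wedge(C\vee u)$. Define $h:=u\wedge b$ with dependency set $D_b\cup\{u\}$. For $x\in S_u$ define, with dependency set $D_x$,
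$$x':=(h\wedge x)\vee(\bar h\wedge x^0).$$
Let $E\in\phi\cup\{C\}$ and assume $\neg E'$. Either value of $h$ yields a conflict by unit propagation:

- If $h$ is true, then so are $u$ and $b$, and all literals of $E$ become false. This falsifies $E$ if $E\in\phi$, and (2) if $E=C$.
- If $h$ is false and $\bar u\notin E$, then $E^0$ is falsified. This clause has been derived also for $E=C$, since $C^0=(C\vee u)^0$.
- If $h$ is false and $\bar u\in E$, then $u$ is true, and (1) propagates $b$ because $O(E)\subseteq E'$. This contradicts $\bar h$.

So we derive $\bar h\vee E'$ and $h\vee E'$, and resolve them to $E'$. ∎

**Theorem 11.** *IndExtQURes p-simulates DQRAT+$\mathcal D^{\forall\mathrm{pure}}$.*

*Proof.* We extend one derivation so that it contains each line of the given refutation in turn. The axioms give the first line. Del needs no action, ATA is (RUP), UR is Red, and BPM adds variables to the prefix. Lemmas 6 and 10 cover the remaining rules.

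Each step works only on the copy of the current line. Its cost is therefore polynomial in the size of that line and the next, and the total cost is polynomial. The copy of the last line has the empty clause. ∎

Theorems 9 and 11 together prove Theorem 1.

## 6 P-Equivalence without Pure Paths

Theorem 9 uses pure paths only to shrink the dependency set of a new variable. DQRAT can achieve this too, by expanding the formula, deleting the original, and then defining the old variables from their copies.

**Lemma 12.** *Let $\Pi\psi$ be a line, $u$ a universal variable and $y\in S_u$. In polynomial time, DQRAT can add variables $y^0,y^1$ with dependency set $D_y\setminus\{u\}$, and the clauses of $\bar u\to(y^0\leftrightarrow y)$ and $u\to(y^1\leftrightarrow y)$. The only other change to the line is that the prefix gains at most $2|\operatorname{var}(\psi)|$ unused variables.*

*Proof.* Let $S$ consist of $y$ and the variables of $S_u$ that occur in $\psi$.

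1. For $x\in S$, add $x^0$ and $x^1$ with dependency set $D_x$. Add the clauses of $x^0\leftrightarrow x$ and $x^1\leftrightarrow x$ by Observation 8.
2. For $C\in\psi$, use ATA to add $C^0\vee u$ if $\bar u\notin C$, and $C^1\vee\bar u$ if $u\notin C$. Delete all other clauses.
3. Resolution paths from $u$ now reach only variables $x^0$, and those from $\bar u$ reach only variables $x^1$. Use the $\mathcal D^{\mathrm{rrs}}$ rule to remove $u$ from the dependency sets of all these copies.
4. No $x\in S$ occurs in the matrix any more, and $u,x^0,x^1$ are outer to $x$. So Observation 8 lets us add
$$(u\vee\bar x^0\vee x),\quad(\bar u\vee\bar x^1\vee x),\quad(u\vee x^0\vee\bar x),\quad(\bar u\vee x^1\vee\bar x).$$
5. For $C\in\psi$, use ATA to add $C\vee u$ if $\bar u\notin C$, then $C\vee\bar u$ if $u\notin C$, and then $C$. Delete everything except $\psi$ and the four clauses for $y$. ∎

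**Theorem 13.** *DQRAT, DQRAT+$\mathcal D^{\forall\mathrm{pure}}$ and IndExtQURes are p-equivalent.*

*Proof.* Every DQRAT proof is a DQRAT+$\mathcal D^{\forall\mathrm{pure}}$ proof. By Theorem 11 and the proof of Theorem 9, it remains to simulate IndExt in DQRAT.

Let $\alpha=w_1\wedge\dots\wedge w_m$. Use BPM and Observation 8 to define $v_0$ as the NAND of $y_1,y_2$, with dependency set $D_{y_1}\cup D_{y_2}$. For $j=1,\dots,m$, Lemma 12 gives a variable $v_j$ with
$$w_j\to(v_j\leftrightarrow v_{j-1}),\qquad D_{v_j}=D_{v_{j-1}}\setminus\{\operatorname{var}(w_j)\}.$$
If $v_{j-1}$ is already independent of $\operatorname{var}(w_j)$, take $v_j=v_{j-1}$. Then $v=v_m$ has the required dependency set, and its IndExt clauses follow by ATA.

Each use of Lemma 12 adds only four clauses to the matrix, and adds a number of prefix variables linear in the size of the matrix. So all lines have polynomial size. ∎

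## 7 Conclusion

Both the soundness and the simulation of $\mathcal D^{\forall\mathrm{pure}}$ come from one property of the sets $P_0$ and $P_1$, stated in Lemma 5. Theorem 13 shows that pure paths shorten DQRAT proofs by at most a polynomial factor. They may still matter to a proof checker, since Theorem 9 introduces an independent extension in a few steps, while Lemma 12 rewrites the whole matrix.
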